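\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Top}{\widehat{HFK}_{\mathrm{top}}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spin}{\mathrm{Spin}^c}

\begin{document}
\title{Null surgery and the parity of knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Vafaee proved that a knot in an L-space is rationally fibered if its null surgery is a surface bundle over $S^1$. We give a short proof of this theorem, for fibers of every genus. The point is that the rank of the topmost knot Floer group depends only on the null surgery. Its Euler characteristic is a coefficient of the Alexander polynomial, and its odd part is identified by exactness alone.
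\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Heegaard Floer groups of Ozsv\'ath and Szab\'o are as small as possible for the \emph{L-spaces}, the rational homology spheres $Y$ with $\operatorname{rk}\widehat{HF}(Y)=|H_1(Y)|$. For such a manifold, $HF^+(Y;\Q)$ lies entirely in even degree, and $U$ acts on it surjectively. These two properties are the basis of this paper.

\subsection{Knots in L-spaces with fibered null surgery}
A knot $K$ in a rational homology sphere has exactly one surgery with $b_1>0$. This is its \emph{null surgery}, and the corresponding slope is its \emph{null slope}. We call $K$ \emph{(rationally) fibered} if its exterior fibers over $S^1$.

Gabai showed that a knot in $S^3$ is fibered when its null surgery is \cite{Gab87}. Ni extended this to null-homologous knots of genus at least two in L-spaces \cite[Corollary~1.4]{Ni07}, and Ai and Ni treated genus one with twisted coefficients \cite{AN09}. Cebanu dealt with knots in lens spaces that have an $S^1\times S^2$ surgery \cite{Ceb12}. The general statement is due to Ni and Vafaee.

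\begin{thm}[{\cite[Theorems~1.1 and~1.5]{NV19}}]\label{thm:main}
If the null surgery on a knot $K$ in an L-space is a surface bundle over $S^1$, then $K$ is fibered. In particular, a knot in $S^1\times S^2$ with an L-space surgery has fibered exterior.
\end{thm}

The only proof of Theorem~\ref{thm:main} that we know of is the one in \cite{NV19}, and it has three parts. In genus at least two, following \cite[Corollary~4.5]{OS04b}, a map in a surgery exact triangle is shown to be a projection of the knot complex plus terms of lower order. This requires a Chern class formula, estimates on the degrees of cobordism maps, and a matching of orbits of Spin$^c$ structures. In genus one, the argument is repeated with twisted coefficients. In genus zero, it is replaced by the work of J.~and S.~Rasmussen on generalized solid tori \cite{RR17}, which rests on bordered Floer homology. None of these steps is needed here.

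\subsection{The rank of the topmost group}
Let $\Top(K)$ be the knot Floer homology of $K$ in the highest Alexander grading where it is nonzero. For an oriented three-manifold $Z$ with $b_1(Z)=1$, write
\[
\Delta_Z(t)=\sum_k a_kt^k,\qquad e_s=\dim HF_{\red,\ev}(Z,s).
\]
Here $\Delta_Z$ is the symmetrized Alexander polynomial with $\Delta_Z(1)>0$, and $s$ is half the value of $c_1$ on a generator of $H_2(Z)$. We deduce Theorem~\ref{thm:main} from one formula, valid in every genus.

\begin{thm}\label{thm:rank}
Let $K$ be a knot in an L-space whose null slope is a framing, and let $Z$ be its null surgery. Let $g$ be the largest integer with $(a_g,e_{g-1})\ne(0,0)$. Then
\[
\dim\Top(K)=a_g+2e_{g-1}.
\]
In particular, $\dim\Top(K)$ depends only on the oriented manifold $Z$.
\end{thm}

For example, $(a_1,e_0)$ is $(1,0)$ for the trefoil and $(-1,1)$ for the figure-eight knot. The proof starts from the identity $\dim=\chi+2\dim_{\odd}$. The Euler characteristic is classical. To find the odd part, we use two exact triangles that contain the Floer homology of a large surgery on $K$. In both, another vertex consists of copies of $HF^+(Y)$, and so has no odd part. We therefore never have to compare the maps in the two triangles.

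The two triangles are those of \cite{OS04b,Ni07,NV19}. The reduction to the case of a framing comes from \cite{OS11} and is also used in \cite{NV19}. The idea of combining the parity of the topmost group with the Alexander polynomial is due to Ozsv\'ath and Szab\'o, who used it to obstruct Seifert fibered surgeries on knots in $S^3$ \cite{OS04d}. What we add is the observation that, in an L-space, this idea computes the rank and so replaces the analysis of the maps. Beyond the foundational results that \cite{NV19} also quotes, our inputs are the Euler characteristic formulas for $HF^+$ and $\HFK$, and Baldwin's list of L-spaces with genus one open books. No result of \cite{NV19} is used.

\subsection{Notation}
Floer homology is taken over $\Q$, and singular homology over $\Z$. Throughout, $Y$ is an L-space, $K\subset Y$ is an oriented knot with exterior $M$ and meridian $\mu$, and $Z$ is the null surgery on $K$. Let $\varphi\colon H_1(M)\to\Z$ be the surjection with $p:=\varphi(\mu)>0$; the integer $p$ is the order of $[K]$ in $H_1(Y)$. A \emph{framing} is a slope at distance one from $\mu$. When the null slope is a framing we denote it by $\lambda$, and $Y_n$ is the filling of $M$ along $n\mu+\lambda$. The map $\varphi$ then descends to maps $H_1(Z)\to\Z$ and $H_1(Y_n)\to\Z/np$. A function $\ell$ on (relative) Spin$^c$ structures is \emph{equivariant} if $\ell(\mathfrak s+PD[h])=\ell(\mathfrak s)+\varphi(h)$.

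\subsection{Organization}
Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:rank} proves Theorem~\ref{thm:rank}. Section~\ref{sec:fibered} proves Theorem~\ref{thm:main} and recovers two further results of \cite{NV19}. Section~\ref{sec:future} poses a question.

\section{Background}\label{sec:background}

\subsection{Knot Floer homology}
We follow \cite{OS11}. The Alexander grading $A$ is the equivariant function on $\underline{\spin}(Y,K)$ for which the support of $\HFK(Y,K)$ is symmetric about $0$. (It is $p$ times the grading used in \cite{NV19}.) Write $\HFK(K,s)$ for the summand with $A=s$, and let $m$ be the largest $s$ for which it is nonzero. Thus $\Top(K)=\HFK(K,m)$.

Let $C_s$ be the sum of the complexes $CFK^\infty(Y,K,\xi)$ with $A(\xi)=s$. It is generated by the triples $[\mathbf x,i,j]$ with $A(\mathbf x)+p(i-j)=s$, and it is filtered by $(i,j)$. The \emph{parity} of a generator is its mod~$2$ grading, normalized so that $HF^\infty(Y)$ is even. We use the following facts.

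\begin{enumerate}
\item[(K1)] The homology of $C_s\{(i,j)\}$ is $\HFK(K,s+p(j-i))$, with the same parity. The complex $C_s\{i\ge0\}$ is a finite sum of complexes $CF^+(Y,\mathfrak s)$ \cite[Section~3]{OS11}.
\item[(K2)] There is a parity preserving filtered homotopy equivalence $C_s\simeq C_{-s}$ that exchanges $i$ and $j$ \cite[Sections~3 and~4.2]{NW14}.
\item[(K3)] Under connected sum, $\HFK$ is multiplicative and $A/p$ is additive \cite[Section~5]{OS11}. Hence $\Top(K\#K')\cong\Top(K)\otimes\Top(K')$.
\item[(K4)] If $M$ is irreducible, then $K$ is fibered if and only if $\dim\Top(K)=1$. See \cite{Ghi08,Ni07}, \cite[Theorem~2.3]{NW14} for rationally null-homologous knots, and \cite[Theorem~9.7]{Juh08} for the fact that the rank suffices.
\end{enumerate}

\subsection{Three-manifolds with $b_1=1$}
Let $[S]$ be the generator of $H_2(Z)$ dual to $\varphi$. Let $HF^+(Z,s)$ be the sum of the groups $HF^+(Z,\mathfrak s)$ with $\langle c_1(\mathfrak s),[S]\rangle=2s$. Parity refers to the absolute mod~$2$ grading of \cite[Section~10.4]{OS04a}; in a torsion Spin$^c$ structure, the even part of $HF^\infty$ is the kernel of the action of $H_1(Z)$. We set $HF_{\red}=HF^+/U^NHF^+$ for $N\gg0$. This group is finite dimensional, it equals $HF^+(Z,s)$ when $s\neq0$, and conjugation gives $e_s=e_{-s}$.

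\begin{enumerate}
\item[(Z1)] For $s>0$, we have $\chi(HF^+(Z,s))=-\sum_{j\ge1}j\,a_{s+j}$ \cite[Theorem~5.2 and Proposition~10.14]{OS04a}.
\item[(Z2)] If $HF^+(Z,s)\ne0$, then the Thurston norm of $[S]$ is at least $2|s|$ \cite[Section~7]{OS04a}.
\item[(Z3)] If $Z$ fibers over $S^1$ with connected fiber of genus $\gamma\ge2$, then $HF^+(Z,\gamma-1)$ has dimension one \cite[Theorem~5.2]{OS04c}.
\item[(Z4)] Every oriented torus bundle with $b_1=1$ is the null surgery on a null-homologous genus one fibered knot in an L-space \cite[Corollary~2.3 and Theorem~4.1]{Bal08}.
\end{enumerate}

To read (Z4) from \cite{Bal08}, note that each normal form for the monodromy there is $h^dw$, where $h$ acts on the closed torus as $-I$. The bundle therefore depends only on $w$ and the parity of $d$. Whenever the trace is not $2$, Baldwin's list contains the representative with $d\in\{0,1\}$.

\subsection{Large surgeries and an exact sequence}
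From here until the end of Section~\ref{sec:rank}, \emph{the null slope of $K$ is a framing}. We first record the Euler characteristic of $\HFK$.

\begin{lemma}\label{lem:euler}
We have
\[
\sum_s\chi\big(\HFK(K,s)\big)\,t^s=\Delta_Z(t)\left(\frac{t^{p/2}-t^{-p/2}}{t^{1/2}-t^{-1/2}}\right)^2 .
\]
In particular, $A$ is integer valued.
\end{lemma}

\begin{proof}
Let $\tau$ denote the Milnor torsion associated with $\varphi$, and work up to sign and powers of $t$. By \cite{FJR11}, applied to $M$ with two meridional sutures, the left side is $(t^p-1)\tau(M)$. The core of the solid torus $Z\setminus M$ is homologous to $\pm\mu$, so $\tau(M)=(t^p-1)\tau(Z)$. Also $\tau(Z)=\Delta_Z/(t-1)^2$. (See \cite{Tur02} for these two formulas.) Finally, both sides of the claimed identity are symmetric and positive at $t=1$.
\end{proof}

Put $A^+_s=C_s\{i\ge0\text{ or }j\ge0\}$. The next statement is the large surgery formula, summed over the relative Spin$^c$ structures in one Alexander grading.

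\begin{thm}[{\cite[Theorems~4.1 and~6.1]{OS11}}]\label{thm:large}
For $n\gg0$, there is an equivariant function $\spin(Y_n)\to\Z/np$ such that the corresponding summands of $HF^+(Y_n)$ satisfy
\[
HF^+(Y_n,[s])\cong H_*(A^+_s)\qquad\text{for }|s|\le np/2,
\]
preserving parity.
\end{thm}

\begin{thm}[{\cite[Section~6]{OS11}; see also \cite[Theorem~3.1]{OS08}}]\label{thm:triangle}
For $n>0$, there is a $U$-equivariant exact sequence
\[
\cdots\to HF^+(Y)^{\oplus n}\to HF^+(Z)\xrightarrow{\ f\ }HF^+(Y_n)\to HF^+(Y)^{\oplus n}\to\cdots.
\]
The map $f$ reverses parity, and the other two maps preserve it.
\end{thm}

The parities are the same as for knots in $S^3$ \cite[Section~2]{OS04d}. Indeed, each map is homogeneous mod~$2$ and is assembled from the maps of a two-handle cobordism, whose parity can be read on $HF^\infty$ \cite[Propositions~9.3 and~9.4]{OS03}. The cobordism from $Y_n$ to $Y$ is negative definite, the one from $Y$ to $Z$ maps onto the kernel of the $H_1(Z)$-action, and the one defining $f$ is injective modulo that kernel.

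The map $f$ counts holomorphic triangles in a Heegaard triple. The associated four-manifold $X$ has three boundary components: $Z$, $Y_n$, and a connected sum $P$ of a lens space with copies of $S^1\times S^2$. The triangles that are counted all restrict to one fixed Spin$^c$ structure on $P$.

\begin{lemma}\label{lem:shift}
There is a constant $c\in\Z/np$ such that $f$ maps $HF^+(Z,s)$ into $HF^+(Y_n,[s+c])$ for every $s$.
\end{lemma}

\begin{proof}
We have $H_1(X)=H_1(M)/\langle\lambda,n\mu+\lambda\rangle$, so $\varphi$ descends to $H_1(X)\to\Z/np$. Take two Spin$^c$ structures on $X$ that agree on $P$. Their difference is dual to a relative $2$-cycle. The boundary of this cycle shows that their differences on $Z$ and on $Y_n$ have the same image in $H_1(X)$, and hence in $\Z/np$. The claim follows because both labellings are equivariant.
\end{proof}

\section{The odd part of the topmost group}\label{sec:rank}

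In this section we compute the numbers
\[
o_s=\dim H_{\odd}(A_s^+)
\]
twice, first from the knot and then from its null surgery.

\begin{lemma}\label{lem:knot}
We have $o_s=o_{-s}<\infty$ for all $s$, and
\[
o_s=\dim\HFK_{\odd}(K,s+p)\qquad\text{for }s>m-2p.
\]
In particular, $o_s=0$ for $|s|>m-p$.
\end{lemma}

\begin{proof}
The symmetry is (K2). Let $Q_s=C_s\{i<0\text{ and }j\ge0\}$, and consider the exact sequence
\[
0\to Q_s\to A^+_s\to C_s\{i\ge0\}\to0 .
\]
Since $Y$ is an L-space, the homology of the quotient is even and $U$ is surjective on it. The complex $Q_s$ is finite dimensional, and $U$ is nilpotent on it. So the connecting homomorphism vanishes, and $H_{\odd}(A_s^+)\cong H_{\odd}(Q_s)$.

Now let $s>m-2p$. Every lattice point $(i,j)$ of $Q_s$ other than $(-1,0)$ has $j-i\ge2$, so by (K1) it carries an acyclic complex. Hence $H_*(Q_s)\cong\HFK(K,s+p)$.
\end{proof}

\begin{prop}\label{prop:odd}
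For every integer $s$, we have $o_s=e_s$.
\end{prop}

\begin{proof}
Choose $R$ so that both sequences vanish for $|s|>R$. Take $n$ as in Theorem~\ref{thm:large}, with $np>6R$. Consider the following part of the sequence in Theorem~\ref{thm:triangle}:
\[
HF^+(Y)^{\oplus n}\to HF^+_{\ev}(Z)\xrightarrow{\ f\ }HF^+_{\odd}(Y_n)\to 0 .
\]
The last term is zero because $HF^+(Y)$ is even. Since $U$ is surjective on $HF^+(Y)$, the kernel of $f$ lies in the image of $U^N$ for every $N$. Conversely, $HF^+_{\odd}(Y_n)$ is finite dimensional, so $f$ kills the image of $U^N$ for $N\gg0$. Thus $f$ induces an isomorphism
\[
HF_{\red,\ev}(Z)\cong HF^+_{\odd}(Y_n).
\]

By Theorem~\ref{thm:large} and Lemma~\ref{lem:shift}, the sequences $(e_s)$ and $(o_{s+c})$ agree once their indices are reduced modulo $np$. If one of them vanishes identically, so does the other. Otherwise $c$ is represented by an integer with $|c|\le2R$. Both sequences are then supported in $[-3R,3R]$, so $e_s=o_{s+c}$ for all $s\in\Z$. The first is symmetric about $0$ and the second about $-c$. As their support is finite and nonempty, $c=0$.
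\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Put $g=m-p+1$. The second factor in Lemma~\ref{lem:euler} has leading term $t^{p-1}$. Hence
\[
a_k=0\ \text{ for }k>g,\qquad a_g=\chi\big(\Top(K)\big).
\]
Lemma~\ref{lem:knot} and Proposition~\ref{prop:odd} give
\[
e_{k-1}=0\ \text{ for }k>g,\qquad e_{g-1}=\dim\HFK_{\odd}(K,m).
\]
Therefore $\dim\Top(K)=a_g+2e_{g-1}$. This number is nonzero, so $g$ is the integer in the statement.
\end{proof}

\section{Knots in L-spaces whose null surgery fibers}\label{sec:fibered}

We now allow any null slope. Suppose that it has distance $d\ge2$ from $\mu$. Let $O$ be the core of a Heegaard solid torus in a lens space $L$ with $|H_1(L)|=d$. For a suitable $(L,O)$, an inverse slam-dunk presents $Z$ as the surgery along a framing of
\[
K'=K\#O\subset Y\#L
\]
\cite[Section~7]{OS11}. The manifold $Y\#L$ is an L-space, and the framing is the null slope of $K'$ because $b_1(Z)=1$. The exterior of $O$ is a solid torus, so (K3) and (K4) give
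\begin{equation}\label{eq:reduce}
\Top(K')\cong\Top(K).
\end{equation}
When $d=1$ we set $K'=K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ fiber over $S^1$ with connected fiber of genus $\gamma$. If $M$ were reducible, then $Z$ would have a rational homology sphere other than $S^3$ as a connected summand. This is impossible, since $Z$ is prime and $b_1(Z)=1$. By (K4) and \eqref{eq:reduce}, it remains to show that $\dim\Top(K')=1$. We apply Theorem~\ref{thm:rank} to $K'$.

If $\gamma\le1$, then $Z$ is also the null surgery on a null-homologous fibered knot $J$ in an L-space: the unknot in $S^3$ if $\gamma=0$, and the knot of (Z4) if $\gamma=1$. So $\dim\Top(K')=\dim\Top(J)=1$.

Let $\gamma\ge2$. Up to a unit, $\Delta_Z$ is the characteristic polynomial of the monodromy, so $a_k=0$ for $k>\gamma$. By (Z2), $e_{k-1}=0$ for $k>\gamma$. By (Z1) and (Z3),
\[
a_\gamma+2e_{\gamma-1}=-\chi\big(HF^+(Z,\gamma-1)\big)+2e_{\gamma-1}=\dim HF^+(Z,\gamma-1)=1 .
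\]
Hence $g=\gamma$ and $\dim\Top(K')=1$.

The second assertion of the theorem is the case $\gamma=0$, applied to the core of the surgery.
\end{proof}

The same computation recovers \cite[Theorem~1.6 and Proposition~1.2]{NV19}.

\begin{cor}
Let $K$ be a knot in an L-space $Y$, with null surgery $Z$.
\begin{enumerate}
\item A connected rational Seifert surface $F$ of minimal genus caps off to a Thurston norm minimizing surface in $Z$.
\item If $Z=S^1\times S^2$, then $\dim\HFK(Y,K)=|H_1(Y)|$.
\end{enumerate}
\end{cor}

\begin{proof}
The knot $K'$ has order $p$, since $d$ divides $p$. Let $m'$ be its top Alexander grading, so that $g=m'-p+1$.

(1) By \cite[Theorem~1.1]{Ni09}, $2m=p-\chi(F)$. The same formula for $O$, together with (K3), gives $2m'=2m+p-p/d$. Since $F$ has $p/d$ boundary components, $g$ is the genus of $F$. There is nothing to prove if $g\le1$. Otherwise (Z1) gives $\dim HF^+(Z,g-1)=a_g+2e_{g-1}>0$, and (Z2) applies.

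(2) Here $g=0$ and every $e_s$ vanishes. As $m'=p-1$, Lemma~\ref{lem:knot} and Proposition~\ref{prop:odd} show that $\HFK(K',s)$ is even for $s\ge0$, and so for all $s$ by (K2). Thus $\dim\HFK(K')=\chi(\HFK(K'))=d\,|H_1(Y)|$. Now apply (K3), with $\dim\HFK(O)=d$.
\end{proof}

\section{Directions for future research}\label{sec:future}

Outside L-spaces, $HF_{\red}(Y)$ contributes to both exact sequences of Section~\ref{sec:rank}, and Theorem~\ref{thm:main} can fail \cite[Section~1.1]{NV19}. For null-homologous knots, Ni has shown that a hypothesis on the four-genus can replace the L-space condition \cite{Ni20}.

\begin{question}
For which rationally null-homologous knots outside L-spaces does the formula of Theorem~\ref{thm:rank} remain true?
\end{question}

\begin{thebibliography}{OS04d}

\bibitem[AN09]{AN09} Y.~Ai and Y.~Ni, \emph{Two applications of twisted Floer homology}, Int. Math. Res. Not. (2009), 3726--3746.

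\bibitem[Bal08]{Bal08} J.~A. Baldwin, \emph{Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. \textbf{1} (2008), 963--992.

\bibitem[Ceb12]{Ceb12} R.~Cebanu, \emph{A generalisation of property ``R''}, Ph.D. thesis, Universit\'e du Qu\'ebec \`a Montr\'eal.

\bibitem[FJR11]{FJR11} S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem[Gab87]{Gab87} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[Ghi08]{Ghi08} P.~Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008), 1151--1169.

\bibitem[Juh08]{Juh08} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[Ni07]{Ni07} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007), 577--608.

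\bibitem[Ni09]{Ni09} Y.~Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. \textbf{13} (2009), 2991--3019.

\bibitem[Ni20]{Ni20} Y.~Ni, \emph{Property G and the $4$-genus}, arXiv:2007.03721.

\bibitem[NV19]{NV19} Y.~Ni and F.~Vafaee, \emph{Null surgery on knots in L-spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8279--8306; arXiv:1608.07050.

\bibitem[NW14]{NW14} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem[OS03]{OS03} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS04a]{OS04a} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem[OS04b]{OS04b} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

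\bibitem[OS04c]{OS04c} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

\bibitem[OS04d]{OS04d} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On Heegaard Floer homology and Seifert fibered surgeries}, Geom. Topol. Monogr. \textbf{7} (2004), 181--203.

\bibitem[OS08]{OS08} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[OS11]{OS11} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[RR17]{RR17} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\bibitem[Tur02]{Tur02} V.~Turaev, \emph{Torsions of $3$-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

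\end{thebibliography}

\end{document}
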